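\documentclass[fleqn]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mahler}{M}
\DeclareMathOperator{\Norm}{Norm}

\theoremstyle{definition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
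\numberwithin{equation}{section}

\title[Short Geodesics and Salem Numbers]{Short Geodesics and Salem Numbers: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fr\k{a}czyk and Pham that Margulis' uniform discreteness conjecture for a simple Lie group is equivalent to Salem's conjecture, and of its extension to semisimple groups. The original proof rests on the Amoroso--David bound for the Lehmer problem in higher dimension. Ours quotes no lower bound for heights: it uses a discriminant, a count of monomials, the pigeonhole principle and one congruence. We also recover the commensurability of the squared lengths of short closed geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let \(G\) be a connected noncompact semisimple Lie group with finite center. We are interested in how close to the identity an element of infinite order in a cocompact arithmetic lattice of \(G\) can be. Margulis \cite[IX.4.21]{Margulis} predicted a uniform gap in higher rank, and the prediction makes sense in every rank:

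\begin{conjecture}[Margulis]
\label{conj:Margulis}
Some neighborhood of the identity in \(G\) contains no element of infinite order of any irreducible cocompact arithmetic lattice of \(G\).
\end{conjecture}

Call a real algebraic integer \(\lambda>1\) a \emph{Salem number} if its conjugates off the unit circle are exactly \(\lambda\) and \(\lambda^{-1}\). For \(G=\SL_2(\R)\), Conjecture \ref{conj:Margulis} has long been known \cite{NR,Sury} to be equivalent to the following one; see \cite{ERT} for hyperbolic spaces of higher dimension.

\begin{conjecture}[Salem]
Salem numbers do not accumulate at \(1\).
\end{conjecture}

Fr\k{a}czyk and Pham \cite{FP} discovered that the equivalence persists in higher rank. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theoremA}[Fr\k{a}czyk--Pham]
\label{thm:A}
If \(G\) is simple, then Margulis' conjecture for \(G\) holds if and only if Salem's conjecture holds.
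\end{theoremA}

The ``only if'' part was proved earlier by Pham and Thilmany \cite{PT}. The ``if'' part is a special case of a statement about semisimple groups, for which we need some terminology.

The group \(G\) has \emph{signature} \((r_1,r_2)\) if, among the noncompact simple ideals of its Lie algebra, \(r_1\) are absolutely simple and \(r_2\) are complex. As in \cite{FP}, Theorem \ref{thm:A} is the case of signature \((1,0)\); a complex simple group has signature \((0,1)\) and falls under Theorem \ref{thm:B}. An algebraic integer \(\theta\) has \emph{signature} \((s,t)\) if its conjugates of modulus \(>1\) consist of \(s\) real numbers and \(t\) pairs of non-real ones. The product of their moduli is the \emph{Mahler measure} \(\Mahler(\theta)\).

\begin{conjecture}[Lehmer, in signature \((s,t)\neq(0,0)\)]
\label{conj:Lehmer}
The function \(\log\Mahler\) has a positive lower bound on the algebraic integers of signature \((s,t)\).
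\end{conjecture}

\begin{theoremA}[Fr\k{a}czyk--Pham]
\label{thm:B}
Let \(G\) have signature \((r_1,r_2)\). If Conjecture \ref{conj:Lehmer} holds whenever \(t\leq r_2\) and \(1\leq s+2t\leq r_1+2r_2\), then Margulis' conjecture holds for \(G\).
\end{theoremA}

The argument also gives the unconditional result of \cite{FP} on short geodesics. For \(g\in G\), put
\[
\ell(g)=\Big(\sum_{z}(\log|z|)^2\Big)^{1/2},
\]
where \(z\) runs over the eigenvalues of \(\Ad g\), with multiplicity. This is a continuous function on \(G\). For semisimple \(g\), it is the translation length of \(g\) on the symmetric space with its Killing metric.

\begin{theoremA}[Fr\k{a}czyk--Pham]
\label{thm:C}
There is \(\delta>0\), depending only on \(\dim G\), such that for every irreducible arithmetic lattice \(\Gamma\subset G\), the numbers \(\ell(\gamma)^2\) with \(\gamma\in\Gamma\) and \(\ell(\gamma)<\delta\) generate a cyclic subgroup of \(\R\).
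\end{theoremA}

The paper \cite{FP} contains further estimates, such as its Theorem D, which grow with the degree of the trace field. They are not needed for the theorems above, and we do not reprove them.

\subsection{Ideas of the proofs}
We keep the plan of \cite{FP}: the eigenvalues of a short element are multiplicatively dependent, and a suitable product of them is then a Salem number. Almost all of the difficulty is in the first step, which \cite{FP} derives from the theorem of Amoroso and David \cite{AD}. That theorem is proved by repeated extrapolation, a zero lemma and a descent. In dimension two, Pontreau \cite{Pontreau} replaced the descent by separate height bounds for curves and over cyclotomic fields. Amoroso and Viada \cite{AV} simplified the general proof by means of estimates for Hilbert functions of subvarieties.

We prove the dependence directly, by exploiting the fact that our units \(\alpha,\beta\) lie on the unit circle at all but boundedly many embeddings. Suppose that they are small and independent. Their conjugates then equidistribute, so \((\alpha,\beta)\) lies on no curve of low degree defined over \(\Q\). By a count of monomials, the algebra of polynomial functions on a set of points \((\alpha^p,\beta^p)\), \(p\) prime, has a basis of monomials of low degree. We run Dobrowolski's argument \cite{Dobrowolski} with an auxiliary polynomial \emph{supported on this basis}. Such a polynomial cannot vanish at all the points, by the definition of a basis, so no zero lemma or descent is needed. In the second step, comparing sizes replaces the cocycle computation of \cite{FP}.

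The ingredients have precedents. Lemma \ref{lem:sum} is the usual discriminant argument for equidistribution, and its use in Corollary \ref{cor:curve} follows Bilu \cite{Bilu}; see \cite{DNS} for quantitative versions and \cite{Fraczyk} for an application to short geodesics. Lemma \ref{lem:basis} is a crude statement of Cayley--Bacharach type (compare \cite{EP}), and the idea of replacing a zero lemma by a dimension count appears in \cite{AV}. Lemma \ref{lem:congruence} is the extension of Dobrowolski's congruence found in \cite{AD}. What we believe to be new is their combination. Each is proved below.

\subsection{Notations}
For a number field \(K\), we write \(\cO_K\) for its ring of integers and \(\Sigma_K\) for the set of its embeddings into \(\C\). Two numbers \(\alpha,\beta\in K^\times\) are \emph{multiplicatively dependent} if \(\alpha^i\beta^j=1\) for some integers \((i,j)\neq(0,0)\). The degree of a polynomial in two variables is its total degree.

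\section{Algebraic Preliminaries}

\subsection{Units}
Let \(K\) be a number field and \(B\subset\Sigma_K\). Put
\[
\cU(K,B)=\{u\in\cO_K^\times : |\sigma u|=1\text{ for all }\sigma\notin B\},
\qquad
\|u\|=\max_{\sigma\in\Sigma_K}\big|\log|\sigma u|\big|.
\]
The size \(\|u\|\) depends only on the minimal polynomial of \(u\). It satisfies \(\|uv\|\leq\|u\|+\|v\|\) and \(\|u^n\|=|n|\,\|u\|\). There are finitely many units of bounded degree and bounded size, and \(\|u\|=0\) exactly when \(u\) is a root of unity (Kronecker). If \(u\in\cU(K,B)\) is not a root of unity, then
\begin{equation}
\label{eq:mult}
\text{each conjugate of \(u\) occurs at most \(|B|\) times in the list \((\sigma u)_{\sigma\in\Sigma_K}\).}
\end{equation}
Indeed, all conjugates occur equally often, and one of them is off the unit circle.

\subsection{Arithmetic lattices}
\label{sub:lattices}
Let \(d=\dim G\), and let \(\bar G\) be the quotient of \(G\) by its center and its compact factors. An irreducible arithmetic lattice \(\Gamma\subset G\) comes with a number field \(k\) and an absolutely simple adjoint \(k\)-group \(\bG\). The group \(\bG(k\otimes\R)^\circ\) is the product of \(\bar G\) and a compact group, and the image of \(\Gamma\) in \(\bar G\) is commensurable with the projection of \(\bG(\cO_k)\). As \(\bG\) is adjoint, this image consists of \(k\)-points, so we have a homomorphism \(\Gamma\to\bG(k)\) with finite kernel. If \(\Gamma\) is cocompact, its elements are semisimple. For these standard facts, see \cite[Chapter IX]{Margulis} and \cite[\S1]{BP}.

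Let \(V\) be the set of archimedean places of \(k\) at which \(\bG\) is noncompact. It consists of \(r_1\) real and \(r_2\) complex places, given by \(r_1+2r_2\leq d\) embeddings. For \(\gamma\in\Gamma\), let \(P_\gamma\in k[X]\) be its characteristic polynomial in the adjoint representation of \(\bG\). Its degree is at most \(d\), and its roots are units because a power of \(\gamma\) maps into \(\bG(\cO_k)\). The product of the \(\tau P_\gamma\), over the embeddings \(\tau\) above \(V\), is the characteristic polynomial of \(\Ad\gamma\) on the Lie algebra of \(\bar G\). For every other \(\tau\in\Sigma_k\), the roots of \(\tau P_\gamma\) have modulus \(1\).

Suppose that \(P_\gamma\) splits in a finite extension \(K/k\), and let \(B\subset\Sigma_K\) be the set of embeddings above \(V\), so that \(|B|\leq d\,[K:k]\). By the above, every root \(\alpha\) of \(P_\gamma\) lies in \(\cU(K,B)\), and
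\begin{equation}
\label{eq:length}
\|\alpha\|\leq\ell(\gamma),
\qquad
\ell(\gamma)^2=\frac1{[K:k]}\sum_{P_\gamma(\beta)=0}\ \sum_{\sigma\in\Sigma_K}(\log|\sigma\beta|)^2,
\end{equation}
where roots are counted with multiplicity.

\section{Multiplicative dependence of small units}

This section is devoted to the following statement, on which all three theorems rest.

\begin{proposition}
\label{prop:dependence}
For every \(b\geq1\) there is \(\varepsilon(b)>0\) with the following property. If \(K\) is a number field and \(|B|\leq b\), then any two elements of \(\cU(K,B)\) of size less than \(\varepsilon(b)\) are multiplicatively dependent.
\end{proposition}

Throughout the section, \(D=[K:\Q]\geq2\), \(\cU=\cU(K,B)\) and \(E=\Sigma_K\setminus B\). Implied constants, and the meaning of ``\(D\) large'', depend only on \(b\).

\begin{lemma}
\label{lem:sum}
If \(u\in\cU\) is not a root of unity, then \(\big|\sum_{\sigma\in E}\sigma u\big|^2\ll D\,(\log D+\|u\|)\).
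\end{lemma}

\begin{proof}
Write \(z_\sigma=\sigma u\). The product of the nonzero differences \(z_\sigma-z_\tau\), over \((\sigma,\tau)\in\Sigma_K^2\), is a nonzero rational integer. At most \(2bD\) of its factors involve an embedding in \(B\), and each has modulus at most \(2e^{\|u\|}\). Hence
\[
W:=-\sum_{\sigma,\tau\in E,\ z_\sigma\neq z_\tau}\log|z_\sigma-z_\tau|\leq 2bD\,(\|u\|+\log2).
\]
Let \(r=1-1/D\). For \(|z|=|w|=1\) we have \(|1-rz\bar w|^2=(1-r)^2+r|z-w|^2\). So \(-\log|1-rz\bar w|\) equals \(\log D\) if \(z=w\), and is at most \(1/D-\log|z-w|\) otherwise. By \eqref{eq:mult}, at most \(bD\) pairs satisfy \(z_\sigma=z_\tau\). Therefore
\[
r\Big|\sum_{\sigma\in E}z_\sigma\Big|^2
\leq\sum_{m\geq1}\frac{r^m}{m}\Big|\sum_{\sigma\in E}z_\sigma^m\Big|^2
=-\sum_{\sigma,\tau\in E}\log|1-rz_\sigma\bar z_\tau|
\leq bD\log D+D+W.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:curve}
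Let \(\alpha,\beta\in\cU\) be multiplicatively independent and of size at most \(1\). If \(D\) is large, no nonzero \(f\in\Q[x,y]\) of degree at most \(D^{1/6}\) vanishes at \((\alpha,\beta)\).
\end{corollary}

\begin{proof}
Divide the equation \(f(\alpha,\beta)=0\) by a term whose coefficient has the largest modulus. This gives a relation \(1=\sum c_uu\) with \(O(D^{1/3})\) terms, where \(c_u\in\Q\cap[-1,1]\) and each \(u\in\cU\) satisfies \(0<\|u\|\leq2D^{1/6}\). Apply \(\sigma\) and sum over \(\sigma\in E\). Lemma \ref{lem:sum} yields \(D-b\ll D^{1/3}D^{7/12}=D^{11/12}\), which is false for large \(D\).
\end{proof}

The next lemma turns the absence of curves of low degree into a basis of low degree.

\begin{lemma}
\label{lem:basis}
Let \(R\) be a quotient ring of \(\Q[x,y]\) of finite dimension \(N\geq1\) over \(\Q\), and let \(a\geq1\) be an integer. Suppose that every nonzero polynomial of degree at most \(a\) is invertible in \(R\). Then \(R\) has a basis of monomials of degree at most \(a+8N/a\).
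\end{lemma}

\begin{proof}
Order the monomials by degree, then lexicographically. Call a monomial \emph{standard} if it is not, in \(R\), a linear combination of smaller ones. The standard monomials form a basis of \(R\), and those of degree \(\leq t\) form a basis of the image \(R_t\) of the polynomials of degree \(\leq t\).

A divisor of a standard monomial is standard, so a standard \(x^iy^j\) satisfies \((i+1)(j+1)\leq N\). If \(i+j=t\geq1\), this forces \(\min(i,j)+1\leq2N/t\). Thus there are at most \(4N/t\) standard monomials of degree \(t\).

Let \(L\) be the largest degree of a standard monomial; we may assume \(L>a\). Choose a nonzero linear form \(\varphi\) on \(R\) that vanishes on \(R_{L-1}\). If \(f\neq0\) has degree at most \(a\), the form \(z\mapsto\varphi(fz)\) vanishes on \(R_{L-a-1}\), and it is nonzero because \(f\) is invertible. So the polynomials of degree at most \(a\) inject into the dual of \(R/R_{L-a-1}\), and
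\[
\frac{(a+1)(a+2)}2\leq\dim R/R_{L-a-1}\leq(a+1)\,\frac{4N}{L-a}.
\]
This gives \(L\leq a+8N/a\).
\end{proof}

Say that a polynomial \emph{vanishes to order \(T\)} at a point if all its partial derivatives of order less than \(T\) vanish there.

\begin{lemma}
\label{lem:congruence}
If \(F\in\Z[x,y]\) vanishes to order \(T\) at \((\alpha,\beta)\in\cO_K^2\), then \(F(\alpha^p,\beta^p)\in p^T\cO_K\) for every prime \(p\).
\end{lemma}

\begin{proof}
It suffices to prove the divisibility in each completion \(\cO\) of \(\cO_K\) above \(p\). Such a ring has the form \(\Z_p[\xi]\) \cite[III, \S6, Proposition 12]{Serre}. Let \(g\in\Z_p[X]\) be the monic minimal polynomial of \(\xi\), and write \(\alpha=f_1(\xi)\), \(\beta=f_2(\xi)\) with \(f_1,f_2\in\Z_p[X]\). Modulo \(p\cO\) we have
\[
g(\xi^p)\equiv g(\xi)^p=0,\qquad
\alpha':=f_1(\xi^p)\equiv\alpha^p,\qquad
\beta':=f_2(\xi^p)\equiv\beta^p.
\]
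Let \(F_{ij}=\partial_x^i\partial_y^jF/(i!\,j!)\in\Z[x,y]\). For \(i+j<T\), the polynomial \(F_{ij}(f_1,f_2)\) vanishes to order \(T-i-j\) at \(\xi\), so it is divisible by \(g^{T-i-j}\) in \(\Z_p[X]\). Evaluating at \(\xi^p\) gives \(F_{ij}(\alpha',\beta')\in p^{T-i-j}\cO\). Hence \(p^T\) divides every term of the Taylor expansion
\[
F(\alpha^p,\beta^p)=\sum_{i,j}F_{ij}(\alpha',\beta')\,(\alpha^p-\alpha')^i(\beta^p-\beta')^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dependence}]
In bounded degree, units of sufficiently small size are roots of unity. It is therefore enough to reach a contradiction when \(D\) is large and \(\alpha,\beta\in\cU\) are multiplicatively independent and of size at most \(1\). Let \(T=\lceil3\log D\rceil\), let \(S\) be the set of the first \(T^5\) primes, and let \(q=\max S\). By Chebyshev's estimate, \(q\leq T^{10}=D^{o(1)}\).

\smallskip
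\emph{Step 1: the basis.} The sizes \(\|\alpha^p\|=p\|\alpha\|\) are distinct, so the points \((\alpha^p,\beta^p)\), \(p\in S\), define distinct maximal ideals of \(\Q[x,y]\). By the Chinese remainder theorem, evaluation maps \(\Q[x,y]\) onto
\[
R=\prod_{p\in S}\Q(\alpha^p,\beta^p).
\]
By \eqref{eq:mult}, the dimension \(N\) of \(R\) satisfies \(T^5D/b\leq N\leq T^5D\). Let \(a=\lfloor D^{1/6}/q\rfloor\). A nonzero \(f\) of degree at most \(a\) is invertible in \(R\), by Corollary \ref{cor:curve} applied to each \(f(x^p,y^p)\). So Lemma \ref{lem:basis} gives a basis \(\cM\) of \(R\) made of monomials of degree at most
\[
a+8N/a=D^{5/6+o(1)}\leq D/q.
\]
At \((\alpha,\beta)\) and at each \((\alpha^p,\beta^p)\), \(p\in S\), the value of a monomial of degree at most \(D/q\) is an element of \(\cU\) of size at most \(D\).

\smallskip
\emph{Step 2: the auxiliary polynomial.} Consider the \(2^N\) sums of subsets of \(\cM\). Let \(z\in\cO_K\) be the value at \((\alpha,\beta)\) of a partial derivative of order less than \(T\) of such a sum. Then
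\[
|\sigma z|\leq ND^T\quad(\sigma\in E),\qquad|\sigma z|\leq ND^Te^D\quad(\sigma\in B).
\]
A disc of radius \(\rho\geq1\) is covered by at most \((4\rho)^2\) squares of side \(2/3\), which have diameter less than \(1\). Two distinct elements of \(\cO_K\) are at distance at least \(1\) in some embedding. Hence \(z\) takes at most
\[
(4ND^T)^{2D}e^{2bD}=\exp O(DT^2)
\]
values. There are at most \(T^2\) derivatives to consider, so together they take at most \(\exp O(DT^4)\) values. This is less than \(2^N\), because \(N\geq T^5D/b\). Two of the sums therefore have the same derivatives of order less than \(T\) at \((\alpha,\beta)\). Their difference \(F\) is a nonzero combination of elements of \(\cM\), with coefficients in \(\{0,\pm1\}\), that vanishes to order \(T\) at \((\alpha,\beta)\).

\smallskip
\emph{Step 3: the contradiction.} Since \(\cM\) is a basis of \(R\), we have \(F(\alpha^p,\beta^p)\neq0\) for some \(p\in S\). By Lemma \ref{lem:congruence} and the end of Step 1,
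\[
2^{TD}\leq\big|\Norm_{K/\Q}F(\alpha^p,\beta^p)\big|\leq N^De^{bD}.
\]
Thus \(D^2\leq2^T\leq e^bN\leq e^bT^5D\), which is false for large \(D\).
\end{proof}

\section{From short geodesics to Salem numbers, and back}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}. We use the notation of \S\ref{sub:lattices}, and we fix
\[
\delta=\varepsilon\big(d\cdot(d!)^2\big).
\]

\begin{proposition}
\label{prop:Salem}
Let \(\gamma\in\Gamma\) satisfy \(0<\ell(\gamma)<\delta\). Then there is a unit \(\theta\) of signature \((s,t)\) with
\[
t\leq r_2,\qquad1\leq s+t\leq r_1+r_2,\qquad\log\Mahler(\theta)\leq d\cdot d!\cdot\ell(\gamma).
\]
If \((r_1,r_2)=(1,0)\), then \(\Mahler(\theta)\) is a Salem number.
\end{proposition}

\begin{proof}
Let \(K\) be the splitting field of \(P_\gamma\) over \(k\), and let \(m=[K:k]\leq d!\). By \eqref{eq:length}, \(P_\gamma\) has a root \(\alpha\) with \(0<\|\alpha\|<\delta\). For \(g\in\Gal(K/k)\), the number \(g\alpha\) is a root of the same size. Proposition \ref{prop:dependence} gives \((g\alpha)^i=\alpha^j\) with \((i,j)\neq(0,0)\), and comparing sizes gives \(|i|=|j|\). So, modulo roots of unity, \(g\alpha\) equals \(\alpha^{\chi(g)}\) for a unique sign \(\chi(g)=\pm1\). By uniqueness, \(\chi\) is a character. Put
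\[
\theta=\prod_{g\in\Gal(K/k)}(g\alpha)^{\chi(g)}\in\cU(K,B).
\]
Then \(\theta/\alpha^m\) is a root of unity, so \(0<\|\theta\|\leq d!\cdot\ell(\gamma)\). Moreover \(g\theta=\theta^{\chi(g)}\) for all \(g\), so \(\eta=\theta+\theta^{-1}\) lies in \(k\).

Every conjugate of \(\theta\) off the unit circle is thus a root of \(X^2-\tau(\eta)X+1\) for some \(\tau\in\Sigma_k\) above \(V\). This polynomial has at most one root of modulus \(>1\), and that root is real if \(\tau\) is real. Among the conjugates of modulus \(>1\), a real place in \(V\) therefore accounts for at most one real number, and a complex place for at most one real number or one non-real pair. At least one such conjugate exists, since \(\theta\) is a unit with \(\|\theta\|>0\). This proves the bounds on \((s,t)\), and \(\log\Mahler(\theta)\leq(s+2t)\|\theta\|\leq d\,\|\theta\|\).

If \((r_1,r_2)=(1,0)\), the conjugates off the unit circle are among \(z,z^{-1}\) for one real \(z\) with \(|z|>1\). Both occur, because \(\theta\) has norm \(\pm1\). So \(\Mahler(\theta)=|z|=\pm z\) is a Salem number.
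\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and of the ``if'' part of Theorem \ref{thm:A}]
The finitely many signatures allowed in Proposition \ref{prop:Salem} satisfy \(t\leq r_2\) and \(1\leq s+2t\leq r_1+2r_2\). So in either theorem, the hypothesis provides \(c>0\), independent of \(\Gamma\), such that \(\log\Mahler(\theta)\geq c\) for every \(\theta\) produced there. The set
\[
U=\big\{g\in G:\ell(g)<\min\big(\delta,\,c/(d\cdot d!)\big)\big\}
\]
is an open neighborhood of the identity, and every \(\gamma\in\Gamma\cap U\) has \(\ell(\gamma)=0\). By \eqref{eq:length}, the roots of \(P_\gamma\) are then roots of unity. If \(\Gamma\) is cocompact, \(\gamma\) is semisimple, so its image in \(\bG(k)\) has finite order. Hence so does \(\gamma\).
\end{proof}

\subsection{The converse}
The rest of Theorem \ref{thm:A} is contained in \cite{PT}. To keep the paper self-contained, we derive it from Borel's construction of cocompact lattices \cite{Borel}.

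Let the Lie algebra \(\fg\) of \(G\) be absolutely simple. We use the normal form of real forms \cite[\S VI.8]{Knapp}: for suitable Chevalley generators \(e_j,f_j,h_j\) of \(\fg\otimes\C\), the algebra \(\fg\) is the fixed set of \(\vartheta\omega\). Here \(\omega\) is the antilinear involution that exchanges \(e_j\) and \(-f_j\), and \(\vartheta\) is a linear involution of the form
\[
\vartheta e_j=c_je_{\pi(j)},\qquad\vartheta f_j=c_jf_{\pi(j)}\qquad(c_j=\pm1,\ \pi\text{ a permutation}),
\]
which restricts to a Cartan involution of \(\fg\). Both involutions preserve the \(\Q(i)\)-form generated by the \(e_j,f_j\). Its intersection with \(\fg\) is therefore a \(\Q\)-form \(\fg_\Q=\fg_+\oplus\fg_-\) of \(\fg\), with \(\vartheta=\pm1\) on \(\fg_\pm\).

Since \(\fg\) is noncompact, \(\vartheta\neq1\). If \(\pi\) moves some \(j\), put \(H=h_j-h_{\pi(j)}\). Otherwise some \(c_j\) is \(-1\), and we put \(H=e_j+f_j\), which is conjugate to \(h_j\) in \(\fg\otimes\C\). In both cases \(\vartheta H=\omega H=-H\), so \(0\neq H\in\fg_-\), and \(\ad H\) is diagonalizable with integer eigenvalues. Fix an eigenbasis of \(\fg_\Q\).

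\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:A}]
Let \(\lambda<2\) be a Salem number; it is not quadratic. Put \(K=\Q(\lambda)\), \(k=\Q(\lambda+\lambda^{-1})\) and \(\mu=\lambda-\lambda^{-1}\), and let \(\iota\) generate \(\Gal(K/k)\). The field \(k\neq\Q\) is totally real, and \(\mu^2\in k\) is negative at every embedding other than the identity. The fixed set of \(\iota\otimes\vartheta\) in \(K\otimes\fg_\Q\subset\fg\) is
\[
\fh=k\fg_+\oplus\mu k\fg_-.
\]
It is a \(k\)-form of \(\fg\), and at every other place of \(k\) it becomes the compact form \(\R\fg_+\oplus i\R\fg_-\). Let \(\Lambda\) be the \(\cO_k\)-lattice of vectors in \(\fh\) whose coordinates in the eigenbasis lie in \(\cO_K\). By the theorem of Borel and Harish-Chandra and the compactness criterion \cite{BHC}, the stabilizer \(\Gamma\) of \(\Lambda\) in \(G\) is a cocompact arithmetic lattice.

Let \(\gamma=\exp((\log\lambda)H)\). Then \(\Ad\gamma\) acts on the \(n\)-eigenspace of \(\ad H\) by the unit \(\lambda^n\). It commutes with \(\iota\otimes\vartheta\), because \(\iota\) inverts \(\lambda\) and \(\vartheta\) exchanges the eigenspaces for \(n\) and \(-n\). So \(\gamma\in\Gamma\), and \(\gamma\) has infinite order. If Salem numbers accumulate at \(1\), these elements tend to the identity, and Margulis' conjecture fails for \(G\).
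\end{proof}

\section{Lengths of Short Geodesics}

We end with the unconditional statement.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let \(\gamma,\gamma'\in\Gamma\) satisfy \(0<\ell(\gamma),\ell(\gamma')<\delta\). Let \(K\) be the splitting field of \(P_\gamma P_{\gamma'}\) over \(k\), so that \([K:k]\leq(d!)^2\), and choose a root \(\alpha\) with \(\|\alpha\|>0\). By Proposition \ref{prop:dependence}, for every root \(\beta\) there is \(q_\beta\in\Q\) such that \(\log|\sigma\beta|=q_\beta\log|\sigma\alpha|\) for all \(\sigma\in\Sigma_K\). By \eqref{eq:length}, both \(\ell(\gamma)^2\) and \(\ell(\gamma')^2\) are rational multiples of \(\sum_\sigma(\log|\sigma\alpha|)^2\), so their ratio is rational.

For a given \(\Gamma\), only finitely many polynomials \(P_\gamma\) occur with \(\ell(\gamma)<\delta\), since their roots are units of size less than \(\delta\) and degree at most \(d\,[k:\Q]\). So there are finitely many squared lengths to consider, and finitely many pairwise commensurable real numbers generate a cyclic group.
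\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and S. David, \textit{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem{AV} F. Amoroso and E. Viada, \textit{Small points on rational subvarieties of tori}, Comment. Math. Helv. \textbf{87} (2012), 355--383.

\bibitem{Bilu} Yu. Bilu, \textit{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem{Borel} A. Borel, \textit{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{BHC} A. Borel and Harish-Chandra, \textit{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem{BP} A. Borel and G. Prasad, \textit{Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989), 119--171.

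\bibitem{DNS} C. D'Andrea, M. Narv\'aez-Clauss and M. Sombra, \textit{Quantitative equidistribution of Galois orbits of small points in the \(N\)-dimensional torus}, Algebra Number Theory \textbf{11} (2017); arXiv:1606.04299.

\bibitem{Dobrowolski} E. Dobrowolski, \textit{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{EP} Ph. Ellia and Ch. Peskine, \textit{Groupes de points de \(\mathbf{P}^2\): caract\`ere et position uniforme}, in Algebraic Geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer, 1990.

\bibitem{ERT} V. Emery, J. G. Ratcliffe and S. T. Tschantz, \textit{Salem numbers and arithmetic hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{372} (2019), 329--355.

\bibitem{Fraczyk} M. Fr\k{a}czyk, \textit{Strong limit multiplicity for arithmetic hyperbolic surfaces and \(3\)-manifolds}, Invent. Math. \textbf{224} (2021); arXiv:1612.05354.

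\bibitem{FP} M. Fr\k{a}czyk and L. L. Pham, \textit{Bottom of the length spectrum of arithmetic orbifolds}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2207.02332.

\bibitem{Knapp} A. W. Knapp, \textit{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Margulis} G. A. Margulis, \textit{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{NR} W. D. Neumann and A. W. Reid, \textit{Arithmetic of hyperbolic manifolds}, in Topology '90, de Gruyter, 1992, 273--310.

\bibitem{PT} L. Pham and F. Thilmany, \textit{Arithmetic groups and the Lehmer conjecture}, Israel J. Math. \textbf{245} (2021), 839--868.

\bibitem{Pontreau} C. Pontreau, \textit{Minoration effective de la hauteur des points d'une courbe de \(\mathbb{G}_m^2\) d\'efinie sur \(\Q\)}, Acta Arith. \textbf{120} (2005); arXiv:math/0509190.

\bibitem{Serre} J.-P. Serre, \textit{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

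\bibitem{Sury} B. Sury, \textit{Arithmetic groups and Salem numbers}, Manuscripta Math. \textbf{75} (1992), 97--102.

\end{thebibliography}

\end{document}
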